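# Borrowing external controls without loss of validity or power

Claude

*Autonomous unpublished manuscript*

## Abstract

Suppose that control data from $K$ earlier studies are available for the analysis of a randomized trial. Pooling is efficient if all studies share one outcome regression, but no power can be gained if the type I error must be controlled at every fixed bias. We study the intermediate assumption behind meta-analytic borrowing: the studies are exchangeable, and error rates are averaged over their heterogeneity. The heterogeneity distribution is left entirely unknown. In the normal model for covariate-adjusted study summaries, we show that a test can keep its level and be strictly more powerful than the efficient trial-based test, under every heterogeneity distribution, if and only if $K\ge3$. As $K$ grows, tests with both exact guarantees attain the power of an oracle who knows the distribution. Without heterogeneity, this power corresponds to the efficiency bound of Li, Miao, Lu and Zhou. We also give an explicit exact $p$-value, and show that any strictly superharmonic prior guarantees it a gain at the design alternative. For large external studies and one nonparametric prior, its shortfall from the oracle is at most $K^{-1+o(1)}$, and this exponent is optimal.

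*Key words*: Empirical Bayes; Exchangeability; External control; Stein phenomenon; Type I error.

## 1. Introduction

A small trial can gain much precision from patients who received the same control treatment in other studies. Li et al. (2023), motivated by a trial in Helicobacter pylori infection, quantified this gain. They derived the semiparametric efficiency bound when the mean control outcome given covariates is the same in all studies. Their estimator is biased when that assumption fails, and a preliminary test cannot reliably detect a bias of the order of the standard error. The question left open is whether one can have the gain without knowing that the studies agree.

For a fixed unknown bias the answer is negative. Strict control of the type I error excludes any gain in power (Kopp-Schneider et al., 2020), and confidence intervals cannot adapt to the bias (Chen et al., 2021). Existing methods therefore accept a larger worst-case risk (Yang et al., 2023; Armstrong et al., 2025), assume a bound on the bias (Kimura and Tamano, 2026), or use external data only to build a covariate (Schuler et al., 2022); see Zhu et al. (2026) for a review.

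Since Pocock (1976), much of practice has instead treated study effects as random. The meta-analytic-predictive approach takes them to be exchangeable and normal, with a prior on their variance (Neuenschwander et al., 2010; Schmidli et al., 2014). Its average type I error is controlled under a specified prior (Best et al., 2025). Heterogeneity is hard to learn from a few studies, and Galwey (2017) asked whether the resulting gain is an illusion.

Several lines of work use exchangeability without a parametric distribution. Robust empirical Bayes intervals control average coverage (Armstrong et al., 2022). Partially Bayes and compound $p$-values control the average significance level, in general asymptotically when the prior is estimated (Cox, 1975; Armstrong, 2022; Ignatiadis and Sen, 2025). Tan and Zrnic (2026) calibrate inference from synthetic data on exchangeable tasks. To our knowledge, none of these guarantees both the level and an improvement over the standard test for a fixed number of studies.

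In this article, we determine when both guarantees are possible and how much can be gained under them. Three external studies are necessary and sufficient, whatever their sizes (Theorem 1). With many studies the guarantees cost nothing in the limit (Theorem 2). We then give an explicit test with a near-optimal rate (Theorems 3 and 4).

The number three and the role of superharmonic priors parallel the theory of estimation under shrinkage (Stein, 1956, 1981; Brown, 1966, 1971; George, 1986). That theory concerns a single risk. A test must meet separate constraints under the null and the alternative, and we show that the usual test, unlike the usual estimator, remains admissible for every $K$ when arbitrarily large effects are included. Our calibration combines permutation of study labels, as in conformal inference (Vovk et al., 2005), with $p$-value weighting (Genovese et al., 2006). All proofs are in the Supporting Information at the end.

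## 2. Inference about the treatment effect with exchangeable studies

### 2.1 Study design and data structure

Study $0$ is a randomized trial of $n$ patients, with covariates $X$, potential outcomes $Y_0,Y_1$, treatment probability $p(X)$ and average treatment effect $\tau$. Studies $1,\dots,K$ contain only controls, and their covariate distributions cover that of the trial. Let $m_k(x)$ be the mean control outcome in study $k$ at $X=x$. Li et al. (2023) assume $m_0=\dots=m_K$. We assume only the following.

**Assumption 1 (Study exchangeability).** Given the sample sizes and covariate distributions, the joint law of $(m_0,\dots,m_K)$ is invariant under permutations.

Let $\tilde\tau$ be the trial-based doubly robust estimator, with asymptotic variance $V/n$. Let $\hat\mu_k$ be the doubly robust estimator of $\mu_k=E\{m_k(X)\mid\text{trial}\}$ from the controls of study $k$. Consider study differences of order $n^{-1/2}$, and the usual conditions for asymptotic linearity. Then $n^{1/2}(\hat\mu_k-\mu_k)$ is asymptotically a term common to all $k$ plus an independent normal error of variance $v_k$. Here $v_0=E[\operatorname{var}(Y_0\mid X)/\{1-p(X)\}\mid\text{trial}]$. The error of study $0$ has covariance $-v_0$ with $n^{1/2}\tilde\tau$, and the other errors are independent of it. Put

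$$Z=(n/V)^{1/2}\tilde\tau,\qquad S_0=n^{1/2}(\hat\mu_0+v_0\tilde\tau/V),\qquad S_k=n^{1/2}\hat\mu_k\quad(k\ge1).$$

Up to a common shift of the $S_k$, these summaries are asymptotically independent given the study effects, with

$$Z\sim N(\gamma,1),\qquad S_0\sim N(\theta_0+c\gamma,\sigma_0^2),\qquad S_k\sim N(\theta_k,\sigma_k^2)\quad(k\ge1).\tag{1}$$

The parameters are $\gamma=(n/V)^{1/2}\tau$, $\theta_k=n^{1/2}\mu_k$, $c=v_0/V^{1/2}$, $\sigma_0^2=v_0(1-v_0/V)$ and $\sigma_k^2=v_k$. The model is exact for normal outcomes with known variances and no covariates.

All our theorems concern model (1), with known $c>0$ and $\sigma_k>0$. We rescale the $S_k$ so that every $\sigma_k\le1$. The effect $\gamma$ is a fixed parameter, and $\theta=(\theta_0,\dots,\theta_K)$ has an arbitrary exchangeable law $\Lambda$. Our tests can all be taken invariant under a common shift of the $S_k$.

### 2.2 Inference from the trial alone

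Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha)$. The efficient trial-based test is $\tilde\psi=1\{Z>z_\alpha\}$, with power $\tilde\pi(\gamma)=\Phi(\gamma-z_\alpha)$. For a possibly randomized test $\psi$, let $\pi_\psi(\gamma,\Lambda)$ be its rejection probability, averaged over $\theta\sim\Lambda$. We call $\psi$

- *valid* if $\pi_\psi(\gamma,\Lambda)\le\alpha$ for all $\gamma\le0$ and all exchangeable $\Lambda$;
- *dominant on* $\mathcal I$ if $\pi_\psi(\gamma,\Lambda)>\tilde\pi(\gamma)$ for all $\gamma\in\mathcal I$ and all exchangeable $\Lambda$.

No normality, independence or moment condition is placed on the study effects. In particular, $\Lambda$ may be uniform on the permutations of any fixed vector. The guarantees then hold for arbitrary study means, on average over which of them belongs to the trial.

### 2.3 Improving power with three external studies

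Add independent normal noise to each $S_k$ to raise its variance given $\theta$ to one, and call the result $U_k$. Then $U=u+c\gamma e_0$, where $u$ is exchangeable and independent of $Z$, and $e_j$ is the $j$th unit vector. Write $\operatorname{av}_j$ for the average over $j=0,\dots,K$.

Suppose that $\alpha_j(v)\in(0,1)$ is a function of $v_j$ and the unordered entries of $v\in\mathbb R^{K+1}$, the same for each $j$, and that $\operatorname{av}_j\alpha_j(v)=\alpha$. Consider the test that rejects when the trial's $p$-value $\Phi(-Z)$ is below $\alpha_0(U)$. By exchangeability, its rejection probability is

$$\pi(\gamma,\Lambda)=E\,\operatorname{av}_j\rho_\gamma\{\alpha_j(u+c\gamma e_j)\},\qquad \rho_\gamma(p)=\Phi\{\gamma+\Phi^{-1}(p)\}.\tag{2}$$

This equals $\alpha$ at $\gamma=0$. The added noise can be removed by using $E\{\alpha_0(U)\mid S\}$ in place of $\alpha_0(U)$. Since $\rho_\gamma$ is concave for $\gamma>0$ and convex for $\gamma<0$, doing so preserves validity and cannot lower the power.

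**Theorem 1.** *Let $0<\alpha<1$.*

*(i) Let $K\ge3$ and $0<D<\infty$. There are $R,\epsilon>0$ such that the test given by*

$$\alpha_j(v)=\alpha+\epsilon\,\frac{v_j-\bar v}{Q(v)},\qquad Q(v)=R+\sum_{k=0}^K(v_k-\bar v)^2,$$

*is valid and is dominant on $(0,D]$.*

*(ii) Let $K\le2$ and $\delta>0$. If $\pi_\psi(0,\Lambda)\le\alpha$ and $\pi_\psi(\delta,\Lambda)\ge\tilde\pi(\delta)$ for all exchangeable $\Lambda$, then $\psi=\tilde\psi$ almost everywhere.*

*(iii) The conclusion of (ii) holds for every $K$ if the power inequality is required for all $\delta>0$.*

The threshold does not depend on the sample sizes. Two external studies cannot be used without risk, however large they are. Three can, however small and heterogeneous they are. Part (iii) shows that the bounded range of effects in (i) is necessary.

### 2.4 Attaining the oracle power

The gain in Theorem 1 may be very small, so we next ask how much the two guarantees permit. Fix a compact set $\mathcal I\subset(0,\infty)$ and $\delta\in\mathcal I$. Suppose that the $\theta_k$ are independent draws from $G$, and write $\Lambda=G^{K+1}$.

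An oracle who knows $G$ has no use for the external data. Let $\pi^*(G)$ be the supremum of the power at $\delta$ over tests based on $(Z,S_0)$ whose rejection probability under $G$ is at most $\alpha$ for $\gamma\le0$ and at least $\tilde\pi(\gamma)$ on $\mathcal I$. No valid dominant test can exceed this power. When $\mathcal I=\{\delta\}$, it is simply the power envelope for known $G$.

**Theorem 2.** *For any sequence of variances $\sigma_k^2\le1$, there are tests $\psi_K$, $K\ge3$, each valid and dominant on $\mathcal I$, such that*

$$\lim_{K\to\infty}\pi_{\psi_K}(\delta,G^{K+1})=\pi^*(G)\qquad\text{for every distribution }G.$$

If $G$ is normal with variance $A\ge0$, the oracle has a uniformly most powerful test, and

$$\pi^*(G)=\Phi\Big[\delta\{1+c^2/(A+\sigma_0^2)\}^{1/2}-z_\alpha\Big].$$

In the original units of section 2.1, this is the power of a Wald test whose estimator has variance $V_A/n$, where

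$$V_A=V-\frac{v_0^2}{v_0+A}.\tag{3}$$

As $A\to\infty$ we recover the trial-based bound $V$. At $A=0$ we obtain $V-v_0$, which is the bound of Li et al. (2023) as the external sample grows. Thus their full gain is available in the limit to a test that does not rely on their assumption, and that improves on the trial-based test however unequal the exchangeable study effects are.

## 3. An explicit test based on a superharmonic prior

The construction behind Theorem 2 is not meant for computation. We now give an explicit test of $\gamma=0$ for a trial designed to have power $1-\beta$ at $\delta=z_\alpha+z_\beta$. Put $h=c\delta$. Let $M$ be a positive, continuous and permutation-symmetric function on $\mathbb R^{K+1}$, such as the marginal density of $u$ under a possibly improper prior. Define

$$P=\operatorname{av}_j\Phi\left\{-Z+\frac1\delta\log\frac{M(U-he_j)}{M(U-he_0)}\right\}.\tag{4}$$

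Rejecting when $P<\alpha$ is a Bayes factor test, calibrated by treating each study in turn as the trial. Call $M$ *strictly superharmonic* if

$$\operatorname{av}_i\operatorname{av}_j M(v+he_j-he_i)<M(v)\qquad\text{for all }v.\tag{5}$$

**Theorem 3.** *For every exchangeable $\Lambda$, $P$ is exactly uniform at $\gamma=0$. If $0<\alpha,\beta\le0.2$ and $M$ is strictly superharmonic, the test $1\{P<\alpha\}$ has power greater than $1-\beta$ at $\delta$ for every exchangeable $\Lambda$. Such $M$ exist for every $K\ge3$.*

*The power guarantee persists if rejection also requires $\Phi(-Z)<\bar\alpha$, provided that $\Phi(z_{\bar\alpha}-\delta)\le\beta-\phi(z_\beta)/\delta$. The type I error is then at most $\bar\alpha$ at every fixed $\theta$, whether or not Assumption 1 holds.*

Condition (5) is linear in $M$, so it is compatible with flexible priors. Draw an integer $J\ge1$ with probability $2^{-J}$. Let $G_0$ have $J$ independent standard normal atoms, with weights uniform on the simplex. For $\mu\in\mathbb R$ and $s,t>0$, let $G'$ be the law of

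$$\mu+\zeta+h(N_1-N_2),$$

where $\zeta\sim G_0$, $N_1\sim\mathrm{Poisson}(s)$ and $N_2\sim\mathrm{Poisson}(t)$ are independent. Let $\nu$ be the product of the prior on $G_0$ and Lebesgue measure on $(\mu,s,t)$. Writing $f_G=G*\phi$, set

$$M(v)=\int\prod_{k=0}^Kf_{G'}(v_k)\,d\nu.\tag{6}$$

The component $G_0$ learns the heterogeneity distribution, and the Poisson terms produce (5).

Let $\pi^\circ(G)$ be the power of the most powerful level $\alpha$ test of $\gamma=0$ against $\gamma=\delta$ when $G$ is known. Let $\mathcal G_r$ be the class of $G$ with $\int\exp\{(\theta-\mu)^2/r^2\}\,dG(\theta)\le2$ for some $\mu$.

**Theorem 4.** *For $K\ge5$, the function (6) is finite and strictly superharmonic. Suppose that $\sigma_k\le\sigma_0=1$ for all $k$, and let $\psi_K$ be the resulting test $1\{P<\alpha\}$. For every $r,\varepsilon>0$ there is a constant $C$, free of $K$, such that*

$$\sup_{G\in\mathcal G_r}\{\pi^\circ(G)-\pi_{\psi_K}(\delta,G^{K+1})\}\le CK^{-1+\varepsilon}.$$

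*If all $\sigma_k=1$, every test that has level $\alpha$ at $\gamma=0$ whenever $\theta_0=\dots=\theta_K$ falls short of $\pi^\circ(G)$ by at least $1/(CK)$ when $G$ is a point mass.*

The lower bound applies even to an analyst who knows that there is no heterogeneity. Up to a factor $K^{o(1)}$, learning the whole distribution while keeping both guarantees costs no more than estimating one common mean.

## 4. A numerical illustration

Consider a trial of 100 patients with equal allocation, unit outcome variance and no covariates, so that $V=4$ and $v_0=2$. Take $\alpha=0.025$ and an effect at which the trial-based test has power $0.80$. Table 1 evaluates (3) for normal heterogeneity.

*Table 1. Limits attained by valid dominant tests as $K\to\infty$.*

| Between-study standard deviation | 0 | 0.1 | 0.2 | 0.3 |
|---|---|---|---|---|
| $V_A/V$ | 0.50 | 0.67 | 0.83 | 0.91 |
| Power | 0.98 | 0.93 | 0.87 | 0.84 |

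For this design, Theorem 3 allows $\bar\alpha=0.065$. The capped test has type I error at most $0.025$ under exchangeability and at most $0.065$ under any bias. Its power exceeds $0.80$ under every exchangeable law.

The H. pylori analysis of Li et al. (2023) has one external study. By Theorem 1(ii), in the normal approximation any use of those controls must inflate the level or lose power under some exchangeable law. Their gain therefore needs an assumption stronger than Assumption 1.

## 5. Discussion

Our error rates are averages over study effects, so they do not contradict the impossibility results for fixed biases. Assumption 1 is substantive. It fails under a systematic time trend or an effect of trial participation, and the cap in Theorem 3 limits the damage in those cases.

Applying (4) to $Z-\gamma_0$ and $U-c\gamma_0e_0$ tests $\gamma=\gamma_0$, so inversion gives confidence sets with exact coverage. The tests of Theorems 1 and 3 have continuous critical values. Their rejection probabilities in (1) are therefore the large-sample limits of those based on the estimators of section 2.1.

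Some questions remain. Theorems 1 and 2 cover the composite null $\gamma\le0$ and a range of effects, whereas the guarantees at level $\alpha$ in Theorems 3 and 4 concern $\gamma=0$ and the design alternative. We obtain a rate only when each external summary is at least as precise as $S_0$. We have not determined the largest gain possible at a given small $K$.

## Supporting Information

Throughout, $C$ denotes a positive constant that may change from line to line and does not depend on $\Lambda$ or $G$. We write $H^2(f,g)=\int(f^{1/2}-g^{1/2})^2$. With $q=\Phi^{-1}(p)$,

$$\rho_\gamma'(p)=e^{-\gamma q-\gamma^2/2},\qquad \rho_\gamma''(p)=-\gamma(2\pi)^{1/2}e^{q^2/2-\gamma q-\gamma^2/2}.\tag{7}$$

### A. Proof of Theorem 1

**Part (i).** Put $g_j(v)=(v_j-\bar v)/Q(v)$. Then $\sum_jg_j=0$, $|g_j|\le R^{-1/2}$, and

$$\partial_jg_j(v)=\frac{K}{(K+1)Q(v)}-\frac{2(v_j-\bar v)^2}{Q(v)^2}.$$

For $|t|\le cD$, passing from $u$ to $u+te_j$ changes both $Q^{1/2}$ and the centred $j$th coordinate by at most $cD$. Hence, uniformly in $u$ and $t$,

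$$\sum_j\partial_jg_j(u+te_j)=\frac1{Q(u)}\left\{K-\frac{2\sum_j(u_j-\bar u)^2}{Q(u)}+O(R^{-1/2})\right\}.$$

As $K\ge3$, we can fix $R$ so large that this is at least $1/\{2Q(u)\}$. Integrating over $t$ gives, for $0<|\gamma|\le D$,

$$\frac1\gamma\sum_jg_j(u+c\gamma e_j)\ge\frac{c}{2Q(u)}.$$

Also $\sum_jg_j(u+c\gamma e_j)^2\le C/Q(u)$. By (7), $\rho'_\gamma(\alpha)\ge1/C$, and $|\rho_\gamma''|\le C|\gamma|$ on a fixed neighbourhood of $\alpha$. Taylor expansion in (2) yields

$$\frac{\pi(\gamma,\Lambda)-\tilde\pi(\gamma)}{\gamma}\ge(\epsilon/C-C\epsilon^2)\,E\{1/Q(u)\},\qquad0<|\gamma|\le D.\tag{8}$$

The right side is positive for small $\epsilon$. This proves dominance, and validity on $[-D,0]$. For $\gamma<-D$ the rejection probability is at most $\rho_{-D}(\alpha+\epsilon R^{-1/2})$, which is below $\alpha$ for small $\epsilon$.

**Part (ii).** We use the method of Blyth (1951), with different priors under the two hypotheses. The case $K=0$ follows from the Neyman–Pearson lemma, so let $K\in\{1,2\}$. Define

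$$a(s)=\int\psi(z,s)\phi(z)\,dz-\alpha,\qquad b(s)=\int\psi(z,s)\phi(z-\delta)\,dz-\tilde\pi(\delta).$$

Let $\lambda=\rho_\delta'(\alpha)$ and

$$d(s)=\lambda a(s)-b(s)=\int(\tilde\psi-\psi)\{\phi(z-\delta)-\lambda\phi(z)\}\,dz.$$

The integrand is nonnegative, so it suffices to show that $d=0$ almost everywhere.

The Neyman–Pearson lemma gives $b\le\rho_\delta(\alpha+a)-\rho_\delta(\alpha)$. By (7), $\rho_\delta''\le-1/C$ on $(0,1)$, so $a^2\le Cd$. Since $d$ is bounded, also $b^2\le Cd$.

Let $\Lambda_0,\Lambda_1$ be finite exchangeable measures. Let $q_0$ be the density of $S$ under $(0,\Lambda_0)$, and $q_1$ its density under $(\delta,\Lambda_1)$. The hypotheses give $\int q_0a\le0\le\int q_1b$. Therefore

$$\int(q_0+q_1)d\le\int(q_1-q_0)(\lambda a+b)\le CH(q_0,q_1)\Big\{\int(q_0+q_1)d\Big\}^{1/2},$$

and so $\int q_0d\le CH^2(q_0,q_1)$.

For $L\ge e$, put $\chi_L(y)=\min\{1,(1-\log|y|/\log L)_+\}$. Let $\Lambda_0$ have density $\phi(\bar\theta)\chi_L(\theta-\bar\theta\mathbf 1)^2$, and let $\Lambda_1$ be its translate by $-c\delta\mathbf 1/(K+1)$. The laws of the mean vector of $S$ under the two hypotheses differ by the translation $c\delta\{e_0-\mathbf 1/(K+1)\}$. This vector lies in the $K$-dimensional space of contrasts. Adding noise cannot increase Hellinger distance, so

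$$H^2(q_0,q_1)\le C\int_{\mathbb R^K}|\nabla\chi_L|^2\le C/\log L,$$

where the last step uses $K\le2$. Since $\chi_L=1$ on the unit ball, $q_0$ is bounded below by a strictly positive function that does not depend on $L$. Letting $L\to\infty$ gives $d=0$ almost everywhere.

**Part (iii).** This is the classical half-space argument for admissibility (Birnbaum, 1955). Let $\Lambda$ be uniform on the vectors $-c\delta e_j$. At $\gamma=\delta$, with probability $1/(K+1)$ the vector $S$ has mean zero.

Suppose that $\psi<1$ on a subset of $\{z>z_\alpha+\eta\}$ of positive measure, for some $\eta>0$. Then the type II error is at least $C^{-1}e^{\delta(z_\alpha+\eta)-\delta^2/2}$, with $C$ free of $\delta$. But $1-\tilde\pi(\delta)\le e^{\delta z_\alpha-\delta^2/2}$, which is smaller for large $\delta$. Hence $\psi\ge\tilde\psi$ almost everywhere, and the level constraint forces equality. ∎

### B. Proof of Theorem 2

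We first build a test whose power guarantee holds up to a vanishing error. We then use (8) to remove that error exactly.

**Step 1: a countable family.** Enumerate the tests based on $(Z,S_0)$ that take rational values on finitely many disjoint bounded rectangles with rational corners, and vanish elsewhere. Let $b_i(\theta_0,\gamma)$ be the rejection probability of the $i$th test given $\theta_0$, and put $b_i(G,\gamma)=\int b_i(\theta_0,\gamma)\,dG(\theta_0)$. For every $G$ and $\eta>0$, some $i$ satisfies

$$\sup_{\gamma\le0}b_i(G,\gamma)<\alpha,\qquad\inf_{\gamma\in\mathcal I}\{b_i(G,\gamma)-\tilde\pi(\gamma)\}>0,\qquad b_i(G,\delta)>\pi^*(G)-\eta.\tag{9}$$

To see this, start from a nearly optimal oracle test. Mix in, with small weight, the test of Theorem 1(i) with its external data integrated out under $G$. By (8), the second inequality becomes strict. Multiply by a constant slightly below one and by the indicator of a large square, so that all three are strict. Finally, approximate in $L^1(\mathbb R^2)$. This changes all rejection probabilities uniformly little, because the densities in (1) are uniformly bounded.

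**Step 2: selection.** For large $K$, set aside studies $1,\dots,4$. Split the others into a training set $\mathcal T$ and a set $\mathcal V$ containing study $0$, of nearly equal sizes. Let $\bar b_i(\gamma)$ be the average of $b_i(\theta_k,\gamma)$ over $k\in\mathcal V$.

Each $b_i$ is continuous and vanishes at infinity on $\mathbb R^2$. Thus $\{b_i(\cdot,\gamma):\gamma\in\mathbb R\}$ is relatively compact in $C_0(\mathbb R)$. The functions $\phi*g$ with $g\in C_0(\mathbb R)$ are dense in $C_0(\mathbb R)$, since a finite signed measure annihilating them has zero Fourier transform. For fixed $I$, all the $b_i(\cdot,\gamma)$ with $i\le I$ can therefore be approximated uniformly, to any accuracy, by finitely many such functions.

For each such $g$, compare the average of $g(U_k)$ over $\mathcal T$ with the average of $(\phi*g)(\theta_k)$ over $\mathcal V$. By exchangeability and independence of the noise, their difference has second moment at most $C\|g\|_\infty^2/K$. Letting $I_K\to\infty$ and $\epsilon_K\to0$ slowly enough, we obtain training statistics $\hat b_i(\gamma)$ such that, for all exchangeable $\Lambda$,

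$$\operatorname{pr}\Big\{\sup_{i\le I_K,\ \gamma}|\hat b_i(\gamma)-\bar b_i(\gamma)|>\epsilon_K\Big\}\le\epsilon_K.$$

Call $i\le I_K$ eligible if $\hat b_i\le\alpha$ on $(-\infty,0]$ and $\hat b_i\ge\tilde\pi$ on $\mathcal I$. Use the eligible test with the largest $\hat b_i(\delta)$, or $\tilde\psi$ if there is none.

Given the training data and the unordered values $\theta_k$, $k\in\mathcal V$, the value $\theta_0$ is uniform on these values. A selected test $i$ therefore has conditional rejection probability $\bar b_i(\gamma)$. Hence the procedure has size at most $\alpha+2\epsilon_K$, and power at least $\tilde\pi-2\epsilon_K$ on $\mathcal I$. Multiplying it by $\alpha/(\alpha+2\epsilon_K)$ gives a valid test $\psi_K'$ with

$$\pi_{\psi_K'}(\gamma,\Lambda)\ge\tilde\pi(\gamma)-C\epsilon_K\qquad(\gamma\in\mathcal I).$$

Under $G^{K+1}$, compactness and the law of large numbers give $\sup_\gamma|\bar b_i(\gamma)-b_i(G,\gamma)|\to0$ in probability for each fixed $i$. An index satisfying (9) is thus eligible with probability tending to one. It follows that $\liminf\pi_{\psi_K'}(\delta,G^{K+1})\ge\pi^*(G)$.

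**Step 3: exact dominance.** Let $\psi^\dagger$ be the test of Theorem 1(i) based on studies $0,\dots,3$, with $D=\max\mathcal I$, and let $Q$ be its quadratic form. Put

$$\omega=E\{1/Q(U_1,\dots,U_4)\}>0,\qquad\mathcal A=\{Q(U_1,\dots,U_4)\le\epsilon_K^{-1/2}\}.$$

Markov's inequality gives $\operatorname{pr}(\mathcal A)\le\epsilon_K^{-1/2}\omega$. Let $\psi_K''$ equal $\psi_K'$ on $\mathcal A$ and $\tilde\psi$ otherwise. Given $U_1,\dots,U_4$, the effects of the other studies remain exchangeable. So $\psi_K''$ is valid, and its power on $\mathcal I$ is at least

$$\tilde\pi-C\epsilon_K\operatorname{pr}(\mathcal A)\ge\tilde\pi-C\epsilon_K^{1/2}\omega.$$

The vectors $(u_0,\dots,u_3)$ and $(U_1,\dots,U_4)$ have the same law. By (8), $\psi^\dagger$ has power at least $\tilde\pi+\omega/C$ on $\mathcal I$. The loss and the gain are proportional to the same $\omega$. Hence

$$\psi_K=(1-\epsilon_K^{1/4})\psi_K''+\epsilon_K^{1/4}\psi^\dagger$$

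is valid and dominant for all $K$ beyond a threshold that does not depend on $\Lambda$. For smaller $K\ge3$, take $\psi_K=\psi^\dagger$.

Under $G^{K+1}$ we have $\operatorname{pr}(\mathcal A)\to1$, so the lower limit of the power is still at least $\pi^*(G)$. The power cannot exceed $\pi^*(G)$, because integrating out the external data turns $\psi_K$ into an oracle test.

For shift invariance, set aside one more external study and subtract its $U_k$ from all other summaries. The argument applies conditionally on that value, since $\pi^*(G)$ is unchanged when $G$ is translated. ∎

### C. Proof of Theorem 3

**Lemma 1.** *If $z,z'\ge z_{0.2}$ and $\delta=z+z'$, then for all real $t$,*

$$\Phi(t-z)\le\Phi(-z)+\phi(z)(e^{\delta t}-1)/\delta.$$

*Proof.* Let $g(t)$ be the right side minus the left. Then $g(0)=0$ and

$$g'(t)=\phi(z)e^{\delta t}\big[1-\exp\{-t(z'+t/2)\}\big].$$

So $g$ increases on $(-\infty,-2z')$, decreases on $(-2z',0)$ and increases on $(0,\infty)$. It remains to check that $g(-\infty)=\Phi(-z)-\phi(z)/\delta\ge0$. The function $\phi(z)/\Phi(-z)-z$ is decreasing and equals $(2/\pi)^{1/2}<z_{0.2}$ at zero. Hence $\phi(z)/\Phi(-z)<z+z'$. ∎

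Define

$$w_j(v)=\frac{M(v-he_j)}{\operatorname{av}_iM(v-he_i)},\qquad\alpha_j(v)=\Phi\{\delta^{-1}\log w_j(v)-\kappa(v)\},$$

where $\kappa(v)$ is the unique number making $\operatorname{av}_j\alpha_j(v)=\alpha$. The event $P<\alpha$ is the event $Z+\delta^{-1}\log w_0(U)>\kappa(U)$, that is, $\Phi(-Z)<\alpha_0(U)$. By (2), it has probability $\alpha$ at $\gamma=0$. With $P$ held fixed, this argument applies to every level in $(0,1)$, so $P$ is uniform.

Apply Lemma 1 with $z=z_\alpha$ and $t=\delta^{-1}\log w_j(v)$. Since $\operatorname{av}_jw_j(v)=1$,

$$\operatorname{av}_j\Phi\{\delta^{-1}\log w_j(v)-z_\alpha\}\le\alpha.$$

Thus $\kappa(v)\le z_\alpha$ for every $v$. Now put $W_j=w_j(u+he_j)$. By (2), and by Lemma 1 with $z=z_\beta$ and $t=-\delta^{-1}\log W_j$, the type II error is at most

$$E\operatorname{av}_j\Phi(-z_\beta-\delta^{-1}\log W_j)\le\beta+\frac{\phi(z_\beta)}\delta\,E\big(\operatorname{av}_jW_j^{-1}-1\big).\tag{10}$$

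Finally, (5) gives

$$\operatorname{av}_jW_j^{-1}=\frac{\operatorname{av}_j\operatorname{av}_iM(u+he_j-he_i)}{M(u)}<1.$$

So the type II error is below $\beta$.

With the cap, each term on the left of (10) is replaced by its maximum with $\Phi(z_{\bar\alpha}-\delta)$. By hypothesis, that number is at most $\beta+\phi(z_\beta)(W_j^{-1}-1)/\delta$, so the bound still holds. The capped test rejects only if $\Phi(-Z)<\bar\alpha$, which bounds its type I error at every fixed $\theta$.

For existence, let $T$ be the averaging operator in (5). Put $M_0(v)=\exp\{-\sum_k(v_k-\bar v)^2/2\}$ and $M=\sum_{a\ge0}T^aM_0$. The random walk with steps $h(e_j-e_i)$ lives on a lattice of rank $K$, so it is transient for $K\ge3$. Its Green function is bounded, and translates of $M_0$ are locally uniformly summable over the lattice. Thus $M$ is finite and continuous, and $TM=M-M_0<M$. ∎

### D. Proof of Theorem 4

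**Step 1: properties of the prior.** The point probabilities of $N_1-N_2$ are at most $C(1+s+t)^{-1/2}$, and $\sum_{i\in\mathbb Z}\phi(y-hi)\le C$. Hence $f_{G'}\le C(1+s+t)^{-1/2}$. Bounding five factors in this way and integrating the sixth over $\mu$ gives

$$\int\prod_{k=1}^6f_{G'}(v_k)\,d\nu\le C\iint(1+s+t)^{-5/2}\,ds\,dt\le C.\tag{11}$$

So $M$ is finite for $K\ge5$, and it is continuous by dominated convergence.

Let $T_\pm g(v)=\operatorname{av}_jg(v\pm he_j)$, and let $M_0$ be the mixture (6) with $s=t=0$ held fixed. Across the $K+1$ coordinates, the upward jumps number $\mathrm{Poisson}\{(K+1)s\}$ and are placed uniformly. The same holds for the downward jumps, with $t$. Each Poisson probability integrates to $1/(K+1)$ over $s$ or $t$. Therefore

$$M=(K+1)^{-2}\sum_{a,b\ge0}T_-^aT_+^bM_0.$$

The operators commute and $M_0>0$, so $T_\pm M<M$. Then $T_+T_-M<M$, which is (5).

**Step 2: the predictive density.** We may take $K$ large. Fix $G\in\mathcal G_r$, with $\mu=0$ by shift invariance. Write $f=f_G$ and $L=\log K$. Until the last step, probabilities are taken at $\gamma=0$, where the $U_k$ are independent with density $f$. Let $\hat f_j$ be the posterior mean of $f_{G'}$ given $(U_k)_{k\ne j}$. We claim that

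$$EH^2(\hat f_0,f)\le CL^{5/2}/K.\tag{12}$$

The argument follows Ghosal and van der Vaart (2001) and Zhang (2009), with a modification for the improper prior.

Choose an interval $B=[-CL^{1/2},CL^{1/2}]$ that contains $U_1,\dots,U_K$ with probability at least $1-1/K$. Since $G$ puts mass at least $1/2$ on $[-2r,2r]$, we have $f\ge K^{-C}$ on $B$.

By Fourier inversion, the $i$th derivative of any normal mixture $f_{G'}$ is bounded by $i!$. Cover $B$ by unit intervals and expand to order $O(L)$ at their midpoints. For each fixed $a$, this shows that $O(L^{3/2})$ Taylor coefficients, each in $[-1,1]$, determine $f_{G'}$ on $B$ to within $K^{-a}$.

Rounding these coefficients gives a family of at most $\exp(CL^{5/2})$ functions $g$ such that every mixture satisfies $f_{G'}\le g\le f_{G'}+K^{-3}$ on $B$ for some $g$. For that $g$,

$$\int_B(gf)^{1/2}\le1-H^2(f_{G'},f)/2+(|B|K^{-3})^{1/2}.$$

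Apply Markov's inequality to $\prod_{k=7}^K1_B(U_k)\{g(U_k)/f(U_k)\}^{1/2}$ and take a union bound over $g$. With probability at least $1-2/K$, all of $U_1,\dots,U_K$ lie in $B$ and, simultaneously for all $G'$,

$$\prod_{k=7}^K\frac{f_{G'}(U_k)}{f(U_k)}\le\exp\{CL^{5/2}-(K-6)H^2(f_{G'},f)\}.$$

Combining this with (11) and $f\ge K^{-C}$ gives, for every $\eta>0$,

$$\int_{H^2(f_{G'},f)>\eta}\ \prod_{k=1}^K\frac{f_{G'}(U_k)}{f(U_k)}\,d\nu\le\exp\{CL^{5/2}-(K-6)\eta\}.\tag{13}$$

For a lower bound on the full integral, fix a large $a$. Conditioning $G$ on a suitable interval of length $O(L^{1/2})$ about zero changes $f$ by at most $K^{-a}$. By Carathéodory's theorem, some law on that interval with $J=O(L^{3/2})$ atoms has the same Taylor coefficients as the conditioned mixture.

Consider those $G'$ for which $G_0$ has $J$ atoms, each within $K^{-a}$ of the corresponding atom of this law and with at least $1-K^{-a}$ times its weight, and for which $|\mu|,s,t\le K^{-a}$. They satisfy

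$$f_{G'}\ge f-CK^{-a}\ge(1-1/K)f\quad\text{on }B.$$

Their $\nu$-measure is at least $K^{-CJ}\ge\exp(-CL^{5/2})$. So the integral in (13), taken over all $G'$, is at least $\exp(-CL^{5/2})$.

For $\eta$ a large multiple of $L^{5/2}/K$, the posterior probability of $\{H^2>\eta\}$ is therefore at most $1/K$ on our event. Since $H^2$ is convex and bounded by two, (12) follows.

**Step 3: the critical value.** Put $\ell(y)=f(y-h)/f(y)$. Writing $U_0=\theta_0+\xi$ with $\xi$ standard normal, we have $\ell(U_0)=E(e^{h\xi-h^2/2}\mid U_0)$. By Jensen's inequality, every integer power of $\ell(U_0)$, positive or negative, has expectation bounded uniformly in $G$. The same holds with $-h$ in place of $h$.

The oracle rejects when $Z>x^*=\kappa^*-\delta^{-1}\log\ell(U_0)$, where $\kappa^*$ solves $F(\kappa^*)=\alpha$ for

$$F(\kappa)=E\,\Phi\{\delta^{-1}\log\ell(U_0)-\kappa\}.$$

The moment bounds make $\log\ell(U_0)$ uniformly tight. Hence $|\kappa^*|\le C$, and $-F'\ge1/C$ on $[\kappa^*-1,\kappa^*+1]$.

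Put

$$\hat\ell_j=\frac{M(U-he_j)}{M(U)}=\frac{\hat f_j(U_j-h)}{\hat f_j(U_j)},\qquad\hat F(\kappa)=\operatorname{av}_j\Phi(\delta^{-1}\log\hat\ell_j-\kappa).$$

Our test rejects when $Z>\hat x=\hat\kappa-\delta^{-1}\log\hat\ell_0$, where $\hat F(\hat\kappa)=\alpha$. Let $\Delta_j=1\wedge|\log\hat\ell_j-\log\ell(U_j)|$. Let $d_K$ be the Kolmogorov distance between the empirical and true laws of the $\ell(U_j)$. Then

$$1\wedge|\hat\kappa-\kappa^*|\le C\sup_\kappa|\hat F(\kappa)-F(\kappa)|\le C\operatorname{av}_j\Delta_j+Cd_K.$$

The Dvoretzky–Kiefer–Wolfowitz inequality gives $Ed_K^2\le C/K$, and the $\Delta_j$ are identically distributed. Thus

$$E(1\wedge|\hat x-x^*|^2)\le CE\Delta_0^2+C/K.$$

Let $\iota(y)=1\wedge\log^2\{\hat f_0(y)/f(y)\}$, so that $\int\iota f\le CH^2(\hat f_0,f)$. Since $U_0$ is independent of $\hat f_0$, Hölder's inequality and the moment bounds give, for any $\varepsilon\in(0,1)$,

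$$E\Delta_0^2\le2E\int\iota(y)\{f(y)+f(y+h)\}\,dy\le C\{EH^2(\hat f_0,f)\}^{1-\varepsilon}.$$

**Step 4: the power.** Let $\psi^*$ be the oracle test and $\lambda=e^{\delta\kappa^*-\delta^2/2}\le C$. The likelihood ratio of $\gamma=\delta$ to $\gamma=0$ is $\lambda e^{\delta(Z-x^*)}$. Both tests have size exactly $\alpha$, so their difference in power is

$$E\big[(\psi^*-\psi_K)\lambda\{e^{\delta(Z-x^*)}-1\}\big].$$

The integrand vanishes unless $Z$ lies between $x^*$ and $\hat x$. Given $U$, its expectation is at most $C|\hat x-x^*|^2$ when $|\hat x-x^*|\le1$, and is always at most $\ell(U_0)+\lambda$. By Hölder's inequality, the difference in power is at most

$$CE\big[\{1+\ell(U_0)\}(1\wedge|\hat x-x^*|^2)\big]\le C\{E(1\wedge|\hat x-x^*|^2)\}^{1-\varepsilon}.$$

Step 3 and (12) give the upper bound, since $\varepsilon$ is arbitrary.

For the lower bound, compare the alternative $\gamma=\delta$, $\theta=0$ with the null $\gamma=0$, $\theta=h\mathbf 1/(K+1)$. The squared distance between the two mean vectors in (1) is $\delta^2+h^2K/(K+1)$. By the Neyman–Pearson lemma, the power is at most

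$$\Phi\big[\{\delta^2+h^2K/(K+1)\}^{1/2}-z_\alpha\big].$$

The oracle power is $\Phi\{(\delta^2+h^2)^{1/2}-z_\alpha\}$, which is larger by at least $1/(CK)$. ∎
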